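# A short proof of the Berti–Bolle theorem on quasi-periodic solutions of forced wave equations on $\mathbb T^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Berti and Bolle on quasi-periodic solutions of $u_{tt}-\Delta u+V(x)u=\varepsilon f(\lambda\bar\omega t,x,u)$ on $\mathbb T^d$. The data are finitely differentiable, $-\Delta+V$ is only assumed injective, and $\lambda$ is the only parameter. We replace the multiscale estimates for inverse matrices by one pointwise mean-value inequality for operators of finite range. The proof uses no off-diagonal decay norms, resolvent expansions or tame estimates.

## 1. Introduction

Let $b=\nu+d$ and $\Lambda=[1/2,3/2]$. Fix $\bar\omega\in\mathbb R^\nu$ with $|\bar\omega|\le1$ such that, for some $\gamma>0$,
$$|\bar\omega\cdot l|\ge\gamma|l|^{-\mu}\qquad\text{for all } l\in\mathbb Z^\nu\setminus\{0\}.\tag{1}$$
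Quasi-periodic solutions with frequency $\lambda\bar\omega$ correspond to solutions $u(\varphi,x)$ on $\mathbb T^\nu\times\mathbb T^d=\mathbb T^b$ of
$$\lambda^2(\bar\omega\cdot\partial_\varphi)^2u-\Delta u+V(x)u=\varepsilon f(\varphi,x,u).\tag{2}$$

**Theorem.** *Let $d,\nu,\mu\ge1$ and $s>b$ be integers. There are $q\in\mathbb N$ and $\alpha>0$, depending only on these integers, with the following property. Assume (1), and let $f\in C^q(\mathbb T^b\times\mathbb R;\mathbb R)$ and $V\in C^q(\mathbb T^d;\mathbb R)$, with $\operatorname{Ker}(-\Delta+V)=0$. Then for all sufficiently small $\varepsilon\ge0$ there are a map $u_\varepsilon\in C^1(\Lambda;C^s(\mathbb T^b;\mathbb R))$ and a closed set $\mathcal C_\varepsilon\subset\Lambda$ such that*
$$\|u_\varepsilon\|_{C^1(\Lambda;C^s)}+|\Lambda\setminus\mathcal C_\varepsilon|\le C\varepsilon^\alpha,$$
*and $u_\varepsilon(\lambda)$ solves (2) for every $\lambda\in\mathcal C_\varepsilon$. If $V$ and $f$ are $C^\infty$, then $u_\varepsilon(\lambda)\in C^\infty(\mathbb T^b)$ for every $\lambda\in\Lambda$.*

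Since $C^s\subset H^s$, the case $\mu=\nu$ gives all of Theorem 1.1 of Berti and Bolle [1].

### Earlier work

The Newton method for such problems is due to Craig and Wayne [8] and to Bourgain, who treated analytic wave equations on $\mathbb T^d$ with Fourier multipliers [6]. Berti and Bolle [1] treated (2), assuming also a quadratic Diophantine condition on $\bar\omega$. Their proof imports its multiscale proposition, most of its Nash–Moser iteration and its $C^\infty$ argument from [2].

Berti, Corsi and Procesi [4] turned the method into an abstract theorem, with essentially the same multiscale proposition. Using [4], Berti and Maspero [5] treated all flat tori with a constant potential, and in that setting removed the quadratic condition. The monograph [3] develops the method for autonomous equations. As far as I know, all existing proofs of the theorem of [1] rest on the decay-norm multiscale analysis of [2].

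### What is new

The contribution is the proof. It is still an induction on scales, with four simplifications.

1. **One scalar inequality is propagated.** We truncate the potential so that the linearized operator has finite range, and we propagate only the mean-value inequality (5). Two short lemmas (Section 4) replace the algebra of decay norms and the multiscale proposition of [2].

2. **Resonance is defined by approximate null vectors of the operator on the whole lattice.** Large spatial frequencies are handled by geometry alone, so measure estimates are needed only in boxes centred at the origin. The exceptional box positions, the two box sizes and the separate measure estimate for distant boxes in [1] all disappear.

3. **A congruence makes the operator monotone in $\lambda$,** even when $-\Delta+V$ has negative eigenvalues (Lemma 2). This replaces the Lyapunov–Schmidt reduction of [1].

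4. **The Newton iteration tracks no large high norms.** Bernstein's inequality bounds all truncation errors. One recursion for the $L^2$ residual gives both convergence and $C^\infty$ regularity.

The statement is also slightly stronger than that of [1]: as in [5], no quadratic Diophantine condition is needed.

Several ideas are borrowed, and are proved here in the form we need. Lemma 1 is a version of the chain argument of [6, Lemma 20.14] and [1], with the Cauchy–Binet formula used as in [5]. Eigenvalue variation in $\lambda$, combined with Fubini's theorem in a shift parameter, comes from [1, 2]. Induction on scales goes back to Fröhlich and Spencer [9], and inequalities like (5) are used for Green functions in Anderson localization, for example in [7]. Solving the linearized equation only approximately is an idea of Moser [10].

Beyond calculus and linear algebra, we use only the Fredholm alternative, Fubini's theorem and Bernstein's inequality for trigonometric polynomials.

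## 2. Notation

Constants $c,C>0$ depend only on $d,\nu,\mu,s,\gamma,V,f$. Scales $N$ and $N_*$ are always assumed larger than a constant of this kind.

A *site* is a point $i=(l,j)\in\mathbb Z^\nu\times\mathbb Z^d$. Distances and closed balls $B(i,R)$ refer to the sup norm $|i|$, and $\|j\|$ is the Euclidean norm. We identify functions on $\mathbb T^b$ with their sequences of Fourier coefficients and write
$$\|u\|=\Big(\sum_i|u_i|^2\Big)^{1/2},\qquad |u|_1=\sum_i|u_i|,\qquad |u|_X=\max_{i\in X}|u_i|.$$
Let $\Pi_R$ be multiplication of a sequence by the indicator of $B(0,R)$. We say that $u$ has degree at most $R$ if $\Pi_Ru=u$. Since $s>b$, we have $|u|_1\le C\|u\|_{C^s}$.

Put $\Theta=4(|V|_1+1)$. A *potential* is a real trigonometric polynomial $a$ on $\mathbb T^b$ with $|a|_1\le\Theta/4$. It defines the operator $L_a=\lambda^2(\bar\omega\cdot\partial_\varphi)^2-\Delta+a$, which acts on arbitrary sequences by
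$$(L_au)_i=D_iu_i+\sum_{i'}a_{i-i'}u_{i'},\qquad D_{(l,j)}=\|j\|^2-\lambda^2(\bar\omega\cdot l)^2 .$$
Convolution with $a$ has norm at most $|a|_1$ on $\ell^2$ and on $\ell^\infty$.

A site $i$ is *singular* if $|D_i|\le\Theta$. An *$R$-chain* is a finite sequence of distinct sites in which consecutive sites are at distance at most $R$.

## 3. Where the small divisors lie

### Large spatial frequencies

**Lemma 1.** *There is $\kappa=\kappa(d,\nu,\mu)\ge2$ with the following property. For each large $N_*$ there is a set $\Lambda_*\subset\Lambda$ with $|\Lambda\setminus\Lambda_*|\le C/N_*$ such that, for $\lambda\in\Lambda_*$, $N\ge N_*$ and $J=N^\kappa$, every $N^2$-chain of singular sites $(l,j)$ with $|j|>J$ has fewer than $J$ sites.*

*Proof.* Put $z(l,j)=(\lambda\bar\omega\cdot l,\,j)\in\mathbb R^{1+d}$ and $\Phi((t,y),(t',y'))=y\cdot y'-tt'$. The map $z$ is additive and injective, and $D_i=\Phi(z(i),z(i))$.

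*Choice of $\Lambda_*$.* Let $k_1,\dots,k_r\in B(0,H)$ be sites such that $z(k_1),\dots,z(k_r)$ are linearly independent. This condition does not depend on $\lambda$. Consider the $r\times r$ minors of the matrix with these columns. Those omitting the first row are integers. The others have the form $\lambda\bar\omega\cdot l$, with $l\in\mathbb Z^\nu$ and $|l|\le CH^{d+1}$. By the Cauchy–Binet formula,
$$\det\big(\Phi(z(k_m),z(k_{m'}))\big)_{m,m'}=X-\lambda^2Y,$$
where $X$ and $\lambda^2Y$ are the sums of the squares of the minors of the first and second kind. They do not both vanish.

If $X=0$, then (1) gives $|\det|\ge cH^{-2\mu(d+1)}$. If $X\ge1$, the derivative of $X\lambda^{-2}-Y$ has modulus at least $1/2$ on $\Lambda$, so $|\det|<t$ only on a set of $\lambda$ of measure at most $16t$.

There are at most $CH^{b(d+1)}$ tuples. Put $\kappa_1=(2\mu+b)(d+1)+2$. Summing over tuples and integers $H\ge N_*$, we obtain a set $\Lambda_*$ of the required measure on which
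$$|\det|\ge H^{-\kappa_1}\quad\text{for all such $H$ and all such tuples.}\tag{3}$$

*Chains.* Put $\kappa_2=2d(\kappa_1+2d+3)+1$ and $\kappa=5\mu\kappa_2^{d+1}$. Define $n_0=\lceil N^2\rceil$ and $n_{t+1}=n_t^{\kappa_2}$. Then $(N^2n_{d+1})^\mu=o(J)$. It suffices to rule out a chain as in the statement with exactly $n_{d+1}$ sites.

Each value of $j$ occurs at most twice in such a chain. Indeed, its sites satisfy $\big|\lambda|\bar\omega\cdot l|-\|j\|\big|\le\Theta/J$. Two of them with the same $j$ and the same sign of $\bar\omega\cdot l$ therefore satisfy
$$|\bar\omega\cdot(l-l')|\le4\Theta/J,\qquad |l-l'|\le N^2n_{d+1},$$
and (1) forces $l=l'$.

By the *span* of a subchain of consecutive sites we mean the linear span of its differences $z(i)-z(i')$. Let $r_t$ be the least dimension of the span of a subchain with $n_t$ sites. Since $1\le r_0\le\dots\le r_{d+1}\le d+1$, we have $r_t=r_{t+1}$ for some $t\le d$. Choose a subchain $\mathcal S$ with $n_{t+1}$ sites whose span $W$ has this dimension. Then every subchain of $\mathcal S$ with $n_t$ sites also has span $W$.

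Put $H=n_t^2$. For each $i\in\mathcal S$, the space $W$ thus has a basis $(z(k_m))_m$ with $|k_m|\le H$ and $i+k_m\in\mathcal S$. Since the sites of $\mathcal S$ are singular,
$$2\Phi(z(i),z(k_m))=D_{i+k_m}-D_i-D_{k_m}=O(H^2).$$
By (3), $\Phi$ is nondegenerate on $W$. By (3) and Cramer's rule, the $\Phi$-orthogonal projection of $z(i)$ onto $W$ has length at most $CH^{\kappa_1+2d+3}$.

This projection fixes $z(i)-z(i')$ for $i,i'\in\mathcal S$. Hence $j$ takes at most $CH^{d(\kappa_1+2d+3)}=Cn_t^{\kappa_2-1}$ values on $\mathcal S$. Each occurs at most twice, so $n_t^{\kappa_2}\le Cn_t^{\kappa_2-1}$. This is false for large $N$. ∎

We now fix the remaining exponents. Choose $p\in\mathbb N$ so that the first inequality below holds, and set
$$\chi=(3/2)^p>\kappa(2b+8),\qquad \tau=\chi\mu+1,\qquad \sigma=10\chi\tau+12s,\qquad q=\lceil10\sigma\rceil.\tag{4}$$
In particular $\tau>\chi>4b+16$. Throughout, $J$ stands for $N^\kappa$.

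### Small spatial frequencies

Call a $C^1$ family of potentials $a(\lambda)=\Pi_NV+e(\lambda)$, $\lambda\in\Lambda$, *$N$-admissible* if it has degree at most $N$ and $|e|_1+|\partial_\lambda e|_1\le c_0$. The small constant $c_0>0$ is fixed in the next proof.

For $\eta\in\mathbb R$, let $A_M(\lambda,\eta)$ be the Hermitian matrix of $\Pi_ML_a\Pi_M$ on $\ell^2(B(0,M))$, with $\bar\omega\cdot l$ replaced by $\bar\omega\cdot l+\eta$.

**Lemma 2.** *For an $N$-admissible family, $M\ge N$, $\eta\in\mathbb R$ and $\delta>0$,*
$$\big|\{\lambda\in\Lambda:\ A_M(\lambda,\eta)\text{ has an eigenvalue in }[-\delta,\delta]\}\big|\le CM^b\delta .$$

*Proof.* Write $A_M=P-\lambda^2T+E(\lambda)$. Here $P$ and $E$ are the compressions to $B(0,M)$ of $-\Delta+V_N$ and $e$, where $V_N=\Pi_NV$, and $T=\operatorname{diag}(\bar\omega\cdot l+\eta)^2\ge0$. The matrix $P$ preserves $l$, so it commutes with $T$.

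We first show that $P$ has no eigenvalue in $(-\beta,\beta)$, for some $\beta=\beta(V)>0$. On $L^2(\mathbb T^d)$ write
$$-\Delta+V=(1+K)(1-\Delta),\qquad K=(V-1)(1-\Delta)^{-1}.$$
The operator $K$ is compact and $1+K$ is injective, so $1+K$ is invertible. The operators $K'=\Pi_M(V_N-1)(1-\Delta)^{-1}\Pi_M$ converge to $K$ in norm as $M\ge N\to\infty$. Thus $1+K'$ is uniformly invertible. For each fixed $l$, the matrix $P$ acts as $(1+K')(1-\Delta)$, which proves the claim.

Let $Q_\pm$ be the positive and negative spectral projections of $P$, and put $S=\lambda^{-1}Q_++\lambda Q_-$. Then
$$SA_MS=(\lambda^{-2}P-T)Q_++(\lambda^2P-\lambda^4T)Q_-+SES .$$
If $c_0$ is small enough, it follows that
$$\partial_\lambda(SA_MS)=-2\lambda^{-3}PQ_++2\lambda PQ_--4\lambda^3TQ_-+O(c_0)\le-\beta/2 .$$
By the min–max principle, each of the at most $(2M+1)^b$ ordered eigenvalues of $SA_MS$ decreases at rate at least $\beta/2$. So each lies in $[-4\delta,4\delta]$ only on an interval of length at most $16\delta/\beta$.

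Finally $\|S^{\pm1}\|\le2$, so $SA_MS$ has an eigenvalue in $[-4\delta,4\delta]$ whenever $A_M$ has one in $[-\delta,\delta]$. ∎

**Definition.** A site $i$ is *$N$-resonant* for $L=L_a$ if it is singular and some $v$ supported in $B(i,N)$ satisfies $\|Lv\|<N^{-\tau}\|v\|$. A set of sites is *$N$-sparse* if every ball of radius $N^\chi$ contains at most $J^{2b+5}$ of its sites $(l,j)$ with $|j|\le J$.

**Lemma 3.** *For an $N$-admissible family, and for all $\lambda$ outside a set of measure at most $C/N$, the $N$-resonant sites form an $N$-sparse set.*

*Proof.* Let $I(\lambda)$ be the set of $\eta\in[-J^2,J^2]$ for which $A_{2J}(\lambda,\eta)$ has an eigenvalue of modulus at most $J^2N^{-\tau}$. By Lemma 2 and Fubini's theorem, $\int_\Lambda|I(\lambda)|\,d\lambda\le CJ^{b+4}N^{-\tau}$. Hence $|I(\lambda)|\le J^{b+5}N^{-\tau}$ outside a set of measure at most $C/J$. Fix $\lambda$ outside this set.

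Let $(l,j)$ be $N$-resonant with $|j|\le J$. It is singular, so $|\bar\omega\cdot l|\le CJ$. Translating the vector $v$ by $(-l,0)$ gives a vector $\tilde v$ supported in $B(0,2J)$ with
$$\|A_{2J}(\lambda,\bar\omega\cdot l)\tilde v\|<N^{-\tau}\|\tilde v\|.$$
Moving $\eta$ from $\bar\omega\cdot l$ by at most $N^{-\tau}$ changes this matrix by at most $CJN^{-\tau}$. Thus $I(\lambda)$ contains the interval of radius $N^{-\tau}$ about $\bar\omega\cdot l$.

For distinct $l$ in a ball of radius $N^\chi$ these intervals are disjoint, by (1) and $\tau>\chi\mu$. So at most $J^{b+5}$ values of $l$ occur, each with at most $(2J+1)^d\le J^b$ values of $j$. ∎

## 4. The mean-value inequality

Let $L=L_a$, where $a$ is a potential of degree at most $N$. Consider the following property of a site $i$:
$$|u_i|\le\theta\,|u|_{B(i,2N)}+N^{2\tau}|Lu|_{B(i,N)}\qquad\text{for all sequences }u.\tag{5}$$
We call $i$ *$N$-good* for $L$ if (5) holds with $\theta=1/4$, and *$N$-bad* otherwise. Bad sites are singular, because
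$$|D_i||u_i|\le\tfrac{\Theta}{4}|u|_{B(i,N)}+|(Lu)_i|.$$

The next lemma says that a sequence can be cut off along a layer of good sites at little cost. It is used both to change scale and to solve the linearized equation. For a finite set of sites $\Omega$, let $\partial\Omega$ be the set of sites within distance $N^{7/6}$ of both $\Omega$ and its complement.

**Lemma 4.** *If (5) holds with $\theta=1/2$ at every site of $\partial\Omega$, then for every sequence $u$,*
$$\|L(1_\Omega u)-1_\Omega Lu\|\le\Theta\cdot\#\partial\Omega\cdot\Big(2^{-N^{1/7}}|u|_{\partial\Omega}+N^{2\tau}|Lu|_{\partial\Omega}\Big).$$

*Proof.* Let $Y_k$ be the set of sites within distance $(2k+1)N$ of both $\Omega$ and its complement. Put $m=\lceil N^{1/7}\rceil$, so that $Y_m\subset\partial\Omega$. For $k<m$, (5) gives
$$|u|_{Y_k}\le\tfrac12|u|_{Y_{k+1}}+N^{2\tau}|Lu|_{\partial\Omega}.$$
Hence $|u|_{Y_0}\le2^{-m}|u|_{\partial\Omega}+2N^{2\tau}|Lu|_{\partial\Omega}$.

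The $i$-th entry of $L(1_\Omega u)-1_\Omega Lu$ is
$$\sum_{i'}a_{i-i'}\big(1_\Omega(i')-1_\Omega(i)\big)u_{i'}.$$
Every nonzero term has $i,i'\in Y_0$. So this sequence is supported in $Y_0$ and bounded by $\frac\Theta4|u|_{Y_0}$. ∎

**Lemma 5 (change of scale).** *Let $\lambda\in\Lambda_*$, $N\ge N_*$ and $M=N^\chi$. Let $a,a'$ be potentials of degrees at most $N$ and $M$ respectively, with $|a-a'|_1\le M^{-3\tau}$. Assume one of the following:*

*(i) the $N$-bad sites of $L_a$ form an $N$-sparse set;*

*(ii) $a$ and $a'$ do not depend on $\varphi$.*

*Then every $M$-bad site of $L_{a'}$ is $M$-resonant for $L_{a'}$.*

*Proof.* Write $L=L_a$ and $L'=L_{a'}$. Let $i$ be a singular site that is not $M$-resonant for $L'$. We must show that it is $M$-good for $L'$. Put $B=B(i,M)$. Since $|a-a'|_1\le M^{-3\tau}$,
$$\|v\|\le2M^\tau\|Lv\|\qquad\text{for all $v$ supported in }B.\tag{6}$$

*Case (i).* Consider the $N^2$-chains that start at $i$ and whose other sites are $N$-bad for $L$. All their sites are singular. Suppose such a chain lies in $B$. By sparseness, at most $J^{2b+5}+1$ of its sites have $|j|\le J$. By Lemma 1, each of the pieces left after removing these sites has fewer than $J$ sites. So the chain has fewer than $J^{2b+7}$ sites. By (4), it lies in
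$$B(i,N^2J^{2b+7})\subset B(i,M/2).$$
In particular no such chain can leave $B$, as one sees by applying this to its part before the first exit.

Let $\mathcal K\subset B(i,M/2)$ be the union of all these chains, so $i\in\mathcal K$. Let $\Omega$ be the set of sites within distance $N^2/2$ of $\mathcal K$. A site of $\partial\Omega$ lies outside $\mathcal K$ but within distance $N^2$ of it, so it is $N$-good for $L$. Also $\Omega\cup\partial\Omega\subset B$.

For any sequence $u$, (6) and Lemma 4 now give
$$\begin{aligned}|u_i|\le\|1_\Omega u\|&\le2M^\tau\|L(1_\Omega u)\|\\&\le CM^{\tau+b}\Big(2^{-N^{1/7}}|u|_B+N^{2\tau}|Lu|_B\Big)\le\tfrac18|u|_B+M^{2\tau}|Lu|_B .\end{aligned}$$
The last step uses $b+2\tau/\chi<\tau$. Since $|Lu|_B\le|L'u|_B+M^{-3\tau}|u|_{B(i,2M)}$, the site $i$ is $M$-good for $L'$.

*Case (ii).* Both operators act separately on each fibre $\{l\}\times\mathbb Z^d$. Run the same proof, including Lemma 4, in the fibre through $i$, taking balls, complements and good sites relative to that fibre. Sparseness is then automatic, since the fibre has at most $(2J+1)^d$ sites with $|j|\le J$. The resulting inequality (5) in the fibre implies (5) in $\mathbb Z^b$. ∎

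## 5. Proof of the theorem

For $\varepsilon=0$ take the zero solution and $\mathcal C_0=\Lambda$. For small $\varepsilon>0$ put
$$N_0=\varepsilon^{-1/(\sigma+1)},\qquad N_n=N_0^{(3/2)^n}\quad(n\ge-2p),\qquad N_*=N_{-2p}.$$
All these scales are large, and $N_{n+p}=N_n^\chi$.

Let $g(\varphi,x,y)=V(x)y-\varepsilon f(\varphi,x,y)$. We abbreviate $g(\varphi,x,u(\varphi,x))$ to $g(u)$, and likewise for the derivative $g_y$. Equation (2) reads
$$F(u):=Du+g(u)=0,\qquad D=\operatorname{diag}(D_i).$$

### The truncation estimate

Let $u$ be real, of degree at most $N^{4/5}$, with $\sup|u|\le1$. Then for integers $b<k<q$,
$$|(1-\Pi_N)g(u)|_1+|(1-\Pi_N)g_y(u)|_1\le C_kN^{b-k/5}.\tag{7}$$
Indeed, by Bernstein's inequality the derivatives of $u$ of order $m$ are bounded by $N^{4m/5}$. By the chain rule, $g(u)$ and $g_y(u)$ have $C^k$ norm at most $C_kN^{4k/5}$. Their $i$-th Fourier coefficients are therefore at most $C_kN^{4k/5}|i|^{-k}$, and we sum over $|i|>N$. If $V$ and $f$ are $C^\infty$, then (7) holds for every $k>b$.

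### The induction

We construct approximate solutions $u_n(\lambda)$, $n\ge0$, starting from $u_0=0$. Put
$$a_n=\Pi_{N_n}V\quad(n<0),\qquad a_n=\Pi_{N_n}g_y(u_n)\quad(n\ge0),\qquad L_n=L_{a_n}.$$
Let $\mathsf A_n$ be the matrix of $\Pi_{N_{n+1}}L_n\Pi_{N_{n+1}}$ on $\ell^2(B(0,N_{n+1}))$. Let $\mathcal G_n$ be the set of $\lambda\in\Lambda_*$ such that

* for $-p\le m\le n$, the $N_m$-resonant sites of $L_m$ form an $N_m$-sparse set;
* for $0\le m\le n$, the matrix $\mathsf A_m$ is invertible and $\|\mathsf A_m^{-1}\|\le N_m^\tau$.

Finally put
$$U_n=\{\lambda\in\Lambda:\operatorname{dist}(\lambda,\mathcal G_n)<N_n^{-3\tau}\},\qquad \rho_n=\sup_{\lambda\in U_n}\|F(u_n)\| .$$

**Claim.** *There are $C^2$ maps $u_n$ from $\Lambda$ to the real trigonometric polynomials of degree at most $N_n^{4/5}$ such that*
$$\rho_n\le N_n^{-\sigma},\qquad \sup_\Lambda\|\partial_\lambda^2u_n\|\le N_n^{8\tau},\qquad \|u_n-u_{n-1}\|_{C^1(\Lambda;C^s)}\le N_{n-1}^{-\sigma/3}.\tag{8}$$
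*The last bound is required only for $n\ge1$.*

For $n=0$ we have $\rho_0\le C\varepsilon\le N_0^{-\sigma}$. Suppose $u_0,\dots,u_n$ have been constructed, and write $N=N_n$.

**Step 1: the sites near the origin are good.** By (8), $\|u_m\|_{C^1(\Lambda;C^s)}\le1$ for $0\le m\le n$. Hence $a_m-\Pi_{N_m}V$ and its $\lambda$-derivative are $O(\varepsilon)$ in the norm $|\cdot|_1$. So each $a_m$, $m\le n$, is $N_m$-admissible. Moreover
$$|a_m-a_{m-p}|_1\le CN_{m-p}^{-\sigma/3}\le N_m^{-3\tau}\qquad(-p\le m\le n).$$
For $m\ge p$, the first inequality follows from (7) with $k=q-1$ and from
$$|g_y(u_m)-g_y(u_{m-p})|_1\le C\|u_m-u_{m-p}\|_{C^s}.$$
For $m<p$, it follows from $|a_m-a_{m-p}|_1\le|(1-\Pi_{N_{m-p}})V|_1+C\varepsilon$. The second inequality holds because $\sigma>9\chi\tau$.

Let $\lambda\in\mathcal G_n$. For $m=-p,\dots,n$ in turn, Lemma 5 applied to $a_{m-p}$ and $a_m$ shows that every $N_m$-bad site of $L_m$ is $N_m$-resonant. For $m<0$ we use case (ii). For $m\ge0$ we use case (i): the bad sites at level $m-p$ are already known to be resonant, so they are sparse by the definition of $\mathcal G_n$.

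If $|i|\le2N^{6/5}$ and $v$ is supported in $B(i,N)\subset B(0,N^{3/2})$, then
$$\|L_nv\|\ge\|\mathsf A_nv\|\ge N^{-\tau}\|v\|.$$
So $i$ is not $N$-resonant, and is therefore $N$-good.

Moving $\lambda$ by less than $N^{-3\tau}$ changes $D_i$, for $|i|\le N^{3/2}$, by at most $CN^{3-3\tau}$. It changes $a_n$ by at most the same amount in the norm $|\cdot|_1$. Since $\tau>3$, we obtain for all $\lambda\in U_n$:
$$\|\mathsf A_n^{-1}\|\le2N^\tau,\quad\text{and $L_n$ satisfies (5) with }\theta=\tfrac12\text{ at all }|i|\le2N^{6/5}.\tag{9}$$

**Step 2: the Newton correction.** For $\lambda\in U_n$ define the real trigonometric polynomials
$$w=-\mathsf A_n^{-1}\Pi_NF(u_n),\qquad h=\Pi_{N^{6/5}}w .$$
Note that $N^{6/5}=N_{n+1}^{4/5}$. By (8) and (9),
$$\|h\|\le\|w\|\le2N^\tau\rho_n\le1,\qquad \sup|h|\le N^b\|h\|\le1 .\tag{10}$$

On $B(0,N^{3/2})$ we have $L_nw=-\Pi_NF(u_n)$. Take $\Omega=B(0,N^{6/5})$. Since $7/6<6/5$, the layer $\partial\Omega$ lies in $\{N<|i|\le2N^{6/5}\}$, where $L_nw$ vanishes. Lemma 4, (9) and (10) give
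$$\|L_nh+\Pi_NF(u_n)\|\le CN^{2b}\,2^{-N^{1/7}} .$$
Since $Du_n$ has degree at most $N$, Taylor's formula gives, pointwise on $\mathbb T^b$,
$$F(u_n+h)=\big(L_nh+\Pi_NF(u_n)\big)+(1-\Pi_N)g(u_n)+\big((1-\Pi_N)g_y(u_n)\big)h+O(h^2).$$
Using (7) and (10), we conclude that on $U_n$
$$\|F(u_n+h)\|\le C_kN^{b-k/5}+CN^{b+2\tau}\rho_n^2 .\tag{11}$$
For $k=q-1$, (4) shows that the right side is at most $N^{-3\sigma/2}=N_{n+1}^{-\sigma}$.

**Step 3: extension to all $\lambda$.** By mollifying an indicator function, choose a smooth $\psi:\Lambda\to[0,1]$ with support in $U_n$, equal to $1$ where $\operatorname{dist}(\lambda,\mathcal G_n)\le\frac12N^{-3\tau}$, and satisfying
$$|\psi'|\le CN^{3\tau},\qquad|\psi''|\le CN^{6\tau}.$$
Put $v=\psi h$, extended by zero, and $u_{n+1}=u_n+v$. Since $\mathcal G_{n+1}\subset\mathcal G_n$, we have $\psi=1$ on $U_{n+1}$. Thus $\rho_{n+1}$ is bounded by the right side of (11), which proves the first bound in (8).

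Crude estimates suffice for the derivatives. By the chain rule and (8),
$$\|F(u_n)\|+\|\partial_\lambda F(u_n)\|+\|\partial_\lambda\mathsf A_n\|\le CN^3,\qquad \|\partial^2_\lambda F(u_n)\|+\|\partial^2_\lambda\mathsf A_n\|\le CN^{b+8\tau},$$
where the derivatives are total derivatives in $\lambda$. Differentiating $v=-\psi\,\Pi_{N^{6/5}}\mathsf A_n^{-1}\Pi_NF(u_n)$ twice and using (9) gives
$$\|\partial_\lambda^2v\|\le CN^{10\tau+b+3}\le N^{11\tau}.$$
The second bound in (8) follows, since $N^{8\tau}+N^{11\tau}\le N^{12\tau}=N_{n+1}^{8\tau}$.

By (10), $\sup_\Lambda\|v\|\le2N^{\tau-\sigma}$. Taylor's formula in $\lambda$, with step $t=N^{-\sigma/2}$, yields
$$\sup_\Lambda\|\partial_\lambda v\|\le2t^{-1}\sup_\Lambda\|v\|+t\sup_\Lambda\|\partial_\lambda^2v\|\le2N^{11\tau-\sigma/2}.$$
On trigonometric polynomials of degree at most $N^{6/5}$ we have $\|\cdot\|_{C^s}\le N^{2s}\|\cdot\|$, because $s>b$. Hence, by (4),
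$$\|v\|_{C^1(\Lambda;C^s)}\le CN^{2s+11\tau-\sigma/2}\le N^{-\sigma/3}.$$
This proves the Claim.

### Convergence and measure

By (8), $u_n$ converges in $C^1(\Lambda;C^s)$ to a map $u_\varepsilon$ of norm at most $CN_0^{-\sigma/3}\le C/N_*$. Since $\rho_n\to0$, we have $F(u_\varepsilon)=0$ on $\bigcap_n\mathcal G_n$. By continuity the same holds on the closure of this set, which we take as the Cantor-like set $\mathcal C_\varepsilon$.

All the families $a_m$ are admissible. Apply Lemma 1, Lemma 3, and Lemma 2 with $\eta=0$, $M=N_m^{3/2}$ and $\delta=N_m^{-\tau}$. This gives
$$|\Lambda\setminus\mathcal C_\varepsilon|\le\frac C{N_*}+\sum_{m\ge-p}\frac C{N_m}+\sum_{m\ge0}CN_m^{3b/2-\tau}\le\frac C{N_*}=C\varepsilon^\alpha,\qquad\alpha=\frac1{\chi^2(\sigma+1)} .$$

### Smooth data

Suppose $V$ and $f$ are $C^\infty$. For the same $\varepsilon$ and the same sequence $u_n$, (11) holds for every $k>b$, so
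$$\rho_{n+1}\le C_kN_n^{b-k/5}+CN_n^{b+2\tau}\rho_n^2 .$$
Suppose $\rho_n=O(N_n^{-t})$ as $n\to\infty$, for some $t\ge\sigma$. Taking $k$ large gives
$$\rho_{n+1}=O\big(N_n^{b+2\tau-2t}\big)=O\big(N_{n+1}^{-t-1}\big),$$
because $t\ge2b+4\tau+3$. Starting from $t=\sigma$, we find that $\rho_n=O(N_n^{-t})$ for every $t$.

For every $\lambda\in\Lambda$, the polynomial $u_{n+1}-u_n$ has degree at most $N_n^{6/5}$ and, by (10), $L^2$ norm at most $2N_n^\tau\rho_n$. So $u_n(\lambda)$ converges in every $C^k$, and $u_\varepsilon(\lambda)\in C^\infty(\mathbb T^b)$. The theorem is proved. ∎
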